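# Completeness of multi-lump solutions of the KP-1 equation with integrable boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubrovsky and Topovsky constructed multi-lump solutions of the KP equation with the boundary condition $u_y|_{y=0}=0$ and compared them with standing waves on a string. We prove that their nonsingular KP-1 family, like the standing waves, is complete. Every finite-energy solution of the half-plane problem, of any size, is a limit of these multi-lumps on compact subsets of space-time. The speeds of all the lumps may be confined to an arbitrarily short interval fixed in advance.

*Keywords:* KP equation, lump solutions, integrable boundaries, completeness, dressing method

## 1. Introduction

The KP-1 equation for a real field,
$$u_t+u_{xxx}+6uu_x=3w_y,\qquad w=\partial_x^{-1}u_y, \tag{1.1}$$
expresses the commutativity of the operators
$$L_1=i\partial_y+\partial_x^2+u,\qquad L_2=\partial_t+4\partial_x^3+6u\partial_x+3u_x-3iw. \tag{1.2}$$
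Its multi-lump solutions were found in [1, 2], and their degenerations are studied in [3–6]. The inverse scattering transform was developed in [7, 8] and justified for small data in [9, 10]. The Cauchy problem is globally well posed in the energy space [11, 12].

We consider (1.1) for $y\ge0$ with the boundary condition
$$u_y\big|_{y=0}=0. \tag{1.3}$$
Boundary conditions compatible with integrability go back to Sklyanin [13], and for KP to Gudkova and Habibullin [14]. Related constraints characterize the CKP hierarchy [15]. Dubrovsky and Topovsky used $\bar\partial$-dressing to obtain determinant formulas for multi-lumps [16] and multi-solitons [17] satisfying (1.3). They interpreted these particular solutions as eigenmodes of the half-plane.

Here we show that the multi-lumps of [16] with imaginary spectral points approximate *all* finite-energy solutions of (1.1), (1.3), including dispersive waves and obliquely reflected lumps. To our knowledge no such completeness theorem has been published for KP lumps, with or without a boundary. Limits of $N$-soliton solutions of KdV were studied in [18], but those solutions are positive and so cannot be complete.

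Section 2 gives the basic formulas and the precise statement. Section 3 approximates Gram determinant solutions by multi-lumps. Sections 4 and 5 approximate an arbitrary solution by Gram determinant solutions.

## 2. Basic formulas for multi-lumps with integrable boundary. Gram form. Formulation of completeness

Take distinct $\mu_1,\dots,\mu_N>0$ and real $\gamma_1,\dots,\gamma_N$, and put $(\zeta_1,\dots,\zeta_{2N})=(\mu_1,-\mu_1,\dots,\mu_N,-\mu_N)$. The solutions of [16] with spectral points $\pm i\mu_j$ are
$$u=2\partial_x^2\ln\det A,\qquad A_{ab}=\Phi_a\delta_{ab}-\frac{1-\delta_{ab}}{\zeta_a-\zeta_b}, \tag{2.1}$$
where $\Phi_a=x-2i\zeta_ay-12\zeta_a^2t-\gamma_j$ for $\zeta_a=\pm\mu_j$. They are even in $y$ and describe lumps moving along the boundary with speeds $12\mu_j^2$. For an open interval $I\subset(0,\infty)$, let $\mathcal L_I$ be the set of solutions (2.1) with $N$ arbitrary and all $\mu_j\in I$.

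We shall need (2.1) in Gram form. Write $p=(x,y,t)$ and
$$e(k)=e^{ikx-ik^2y+4ik^3t},\qquad E(z)=e(iz)=e^{-zx+iz^2y+4z^3t}.$$
These are *free solutions*, meaning solutions of $L_1h=L_2h=0$ with $u=w=0$. Put $h^\sharp(x,y,t)=\overline{h(x,-y,t)}$, and call $h$ *symmetric* if $h^\sharp=h$. For free solutions $f,g$ the form
$$\omega(f,g)=\bar fg\,dx+i(\bar fg_x-\bar f_xg)\,dy-4(\bar fg_{xx}-\bar f_xg_x+\bar f_{xx}g)\,dt$$
is closed.

For real $\nu\neq0$, let $\mathcal P_\nu$ be the span of the functions $\partial_z^nE(\nu)$. The *degree* of an element is the largest $n$ occurring in it. For real $z,z'$ with $z+z'\ne0$, set
$$[E(z'),E(z)]=\frac{\overline{E(z')}E(z)}{z'+z}, \tag{2.2}$$
and extend this by differentiation in $z,z'$ and sesquilinearity. Then $d[f,g]=-\omega(f,g)$. The bracket equals $\int_x^\infty\bar fg$ when both exponents are positive, and $-\int_{-\infty}^x\bar fg$ when both are negative.

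Let $h_j=(\partial_z+c_j)E(z_j)$, $1\le j\le N$, where $c_j,z_j$ are real and the $\mu_j=|z_j|$ are distinct and nonzero. Then
$$2\partial_x^2\ln\det([h_i,h_j])=2\partial_x^2\ln\det A,\qquad \gamma_j=c_j+\sum_{l\ne j}\frac1{z_j-z_l}-\sum_l\frac1{z_j+z_l}. \tag{2.3}$$
This identity is classical (compare [2, 3]). We verify it because we need both signs of $z_j$.

The Gram determinant is $\prod_j(\partial_{z_j}+c_j)(\partial_{z'_j}+c_j)\Delta$ at $z'=z$, where by Cauchy's formula
$$\Delta=\frac{\prod_{i<j}(z_i-z_j)(z_i'-z_j')}{\prod_{i,j}(z_i'+z_j)}\prod_j\overline{E(z'_j)}E(z_j).$$
Attach $\zeta=z_j$ to the variable $z_j$ and $\zeta=-z_j$ to $z_j'$. Differentiating $\exp(\ln\Delta)$ gives $\Delta$ times a sum over partial pairings of the $2N$ variables. A pair contributes $(\zeta_a-\zeta_b)^{-2}$. An unpaired variable contributes $-\Phi_a$, and the number of unpaired variables is even.

This sum is $\det A$, because cycles of length at least three cancel in the expansion of $\det A$. Indeed, inserting an index $c$ between neighbours $a,b$ of a cycle multiplies its product of factors $(\zeta_a-\zeta_b)^{-1}$ by $(\zeta_a-\zeta_c)^{-1}-(\zeta_b-\zeta_c)^{-1}$. These differences sum to zero around the cycle. Since $\ln\Delta$ is linear in $x$, (2.3) follows. Taking all $z_j>0$ also shows that (2.1) is nonsingular for every $N$.

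We now specify the solutions to be approximated. Let $\mathbf E^s$ be the space of real functions on $\mathbb R^2$ with $\partial_x^jv\in L^2$ for $0\le j\le s$ and $\partial_x^{j-1}v_y\in L^2$ for $0\le j\le s-1$. We use the following results.

**(W)** The Cauchy problem for (1.1) has a global flow that is continuous from $\mathbf E^1$ to $C([-R,R];\mathbf E^1)$ for each $R$. For data in $\bigcap_s\mathbf E^s$, the norm $\sup_{|t|\le R}\|u(t)\|_{\mathbf E^s}$ is bounded in terms of $R$, $s$ and $\|u(0)\|_{\mathbf E^s}$ [11, Theorem 1.1]. Solutions are unique in $C(\mathbb R;\mathbf E^1)$ [12, Theorem 1.1].

Even reflection in $y$ adds $2u_y(x,0,t)\delta(y)$ to $u_{yy}$. The weak form of (1.3) is therefore that the even extension solves (1.1). A *finite-energy solution* of (1.1), (1.3) is a field whose even extension is a solution in $C(\mathbb R;\mathbf E^1)$. By (W), there is exactly one for each $u_0$ such that $u_0$, $\partial_xu_0$ and $\partial_x^{-1}\partial_yu_0$ are square integrable on the half-plane. We identify fields with their even extensions and put
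$$\mathbf X=\{v\text{ real}:\ \partial_x^{-1}v\in H^s(\mathbb R^2)\text{ for all }s\}.$$

**Theorem.** *Let $I\subset(0,\infty)$ be any nonempty open interval, and let $u$ be any finite-energy solution of (1.1), (1.3). There are $u_n\in\mathcal L_I$ such that, for every $R>0$,*
$$\sup_{|t|\le R}\int_0^R\!\!\int_{-R}^R\big(|u_n-u|^2+|\partial_x(u_n-u)|^2\big)\,dx\,dy\longrightarrow0. \tag{2.4}$$
*If $u(0)\in\mathbf X$, the $u_n$ can be chosen to converge uniformly on compact subsets of space-time, together with all derivatives in $x$ and $y$.*

The proof has three steps:

1. nonsingular Gram solutions of a suitable kind are limits of elements of $\mathcal L_I$;
2. for a dense set of even data, the wave functions have no singularities on the real spectral axis;
3. solutions with such data are limits of those Gram solutions.

## 3. Gram solutions with integrable boundary as limits of multi-lumps

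A *wave packet* is a free solution $\int\phi(k)e(k)\,dk$ with $\phi\in C_c^\infty(\mathbb R)$. Let $\mathcal H_\pm$ be the span of the wave packets and of all $\partial_z^nE(z)$ with $\pm\operatorname{Re}z>0$.

**Proposition 1.** *Let $h_1,\dots,h_r$ be symmetric, and divide the indices into sets $J_\pm$ with $h_j\in\mathcal H_\pm$ for $j\in J_\pm$. Let $\Omega(p)$ be a Hermitian matrix, real at $p=0$, with $d\Omega_{ij}=-\omega(h_i,h_j)$. Suppose that its diagonal blocks are*
$$\Omega_+=\Big(C_j\delta_{ij}+\int_x^\infty\bar h_ih_j\Big)_{J_+}>0,\qquad \Omega_-=-\Big(C_j\delta_{ij}+\int_{-\infty}^x\bar h_ih_j\Big)_{J_-}<0, \tag{3.1}$$
*with constants $C_j\ge0$. Then $2\partial_x^2\ln\det\Omega$ lies in the closure of $\mathcal L_I$ in $C^\infty(\mathbb R^3)$.*

**Proof.** The signs in (3.1) make $\Omega$ invertible everywhere. Choose distinct $\mu_j\in I$, and put $\nu_j=\pm\mu_j$ for $j\in J_\pm$.

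*Replacing $h_j$ by elements of $\mathcal P_{\nu_j}$.* We use the duality argument familiar from Runge's theorem. Fix a closed ball $\mathcal K\subset\mathbb R^3$ centred at $0$, an integer $s$, and $\mu>0$. Let $r_1,\dots,r_d$ be rational functions, each with exactly one pole. Suppose these poles are positive, distinct and different from $\mu$. Define functionals on $\mathcal P_\mu$ by $\ell_i(\partial_z^nE(\mu))=r_i^{(n)}(\mu)$, and consider the map
$$\mathcal P_\mu\ni h\mapsto\big(h|_{\mathcal K},\ h(\cdot,0,0)|_{\mathbb R_+},\ \ell(h)\big)\in C^s(\mathcal K)\oplus L^2(\mathbb R_+)\oplus\mathbb C^d. \tag{3.2}$$
We claim that the closure of its range contains $(h|_{\mathcal K},h(\cdot,0,0)|_{\mathbb R_+},c)$ for all $h\in\mathcal H_+$ and all $c\in\mathbb C^d$.

Let a continuous functional $(\lambda,v,\alpha)$ annihilate the range. The function
$$\lambda(E(z))+\int_0^\infty v(x)e^{-zx}dx+\sum_i\alpha_ir_i(z)$$
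is meromorphic for $\operatorname{Re}z>0$ and vanishes to infinite order at $\mu$, so it is zero. Its first two terms are holomorphic, hence $\alpha=0$. Thus $(\lambda,v)$ annihilates every $\partial_z^nE(z)$ with $\operatorname{Re}z>0$. It also annihilates $\int\phi(k)e(k+i\delta)\,dk$, which tends to the corresponding wave packet in both norms as $\delta\downarrow0$. The Hahn–Banach theorem gives the claim. The mirror statement holds for $\mathcal P_{-\mu}$, $\mathcal H_-$ and $\mathbb R_-$.

Now take symmetric wave packets $\phi_j$ that are orthonormal in $L^2(\mathbb R)$. For $j\in J_\pm$, add $\sqrt{C_j}\,\phi_j(x\mp L,y,t)$ to $h_j$. As $L\to\infty$, the added terms tend to zero in $C^s(\mathcal K)$. The Gram matrices on $\mathbb R_\pm$ at $y=t=0$ tend to $\pm\Omega_\pm(0)$.

Fix a large $L$. First approximate the modified functions with $i\in J_-$ by nonzero $\tilde h_i\in\mathcal P_{\nu_i}$. Each rational function $r_i(z)=[\tilde h_i,E(z)](0)$ has exactly one pole, at $\mu_i$. By the claim, we can then approximate the modified functions with $j\in J_+$ by $\tilde h_j\in\mathcal P_{\nu_j}$ and simultaneously make $[\tilde h_i,\tilde h_j](0)$ close to $\Omega_{ij}(0)$. At each stage we replace $\tilde h$ by $(\tilde h+\tilde h^\sharp)/2$, which preserves the approximation.

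The matrix $\tilde\Omega=([\tilde h_i,\tilde h_j])$ is now close to $\Omega$ at $0$, and their differentials are close on $\mathcal K$. So $\tilde\Omega$ approximates $\Omega$ in $C^{s-1}(\mathcal K)$. It remains to treat $\tilde\Omega$. After a small perturbation, each $\tilde h_j$ has degree $n_j\ge1$.

*Splitting the multiple spectral points.* The following is an explicit real version of the collisions studied by Wilson [4]. Start from the identity
$$\frac1{z+z'}-\frac{2\nu}{(z+\nu)(z'+\nu)}=\frac{b_\nu(z)b_\nu(z')}{z+z'},\qquad b_\nu(z)=\frac{z-\nu}{z+\nu}.$$
By a Schur complement, we may remove $E(\nu)$ from a Gram determinant if we apply the multiplier $E(z)\mapsto b_\nu(z)E(z)$ to the other functions. This changes the determinant only by the factor $|E(\nu)|^2/2\nu$, which does not affect $u$. The multiplier $b_{\nu_j}$ maps $\mathcal P_{\nu_j}$ onto itself and lowers degrees by one. On each other $\mathcal P_{\nu_i}$ it is a bijection that preserves degrees.

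Choose symmetric $H_j\in\mathcal P_{\nu_j}$ of degree $2n_j-1$ that are sent to $\tilde h_j$ by $\prod_ib_{\nu_i}^{n_i-1}$. Then $\det\tilde\Omega$ gives the same solution as the Gram determinant of the union of the families
$$\{\partial_z^iE(\nu_j):0\le i\le n_j-2\}\cup\{H_j\}. \tag{3.3}$$

Consider one family, drop the index $j$, and put $\eta=z-\nu$. Regard its members as real functionals applied to $z\mapsto E(z)$. Writing $[\eta^i]$ for a Taylor coefficient, we have $H=\sum_{i<2n}\kappa_i[\eta^i]$ with $\kappa_{2n-1}\ne0$. Choose a real polynomial $\theta$ such that
$$1/\theta\equiv\sum_i\kappa_i\eta^{2n-1-i}\pmod{\eta^{2n}}.$$
For real monic $q$ of degree $n$ close to $\eta^n$, put
$$M_q=\{\theta(q\phi'-q'\phi):\deg\phi<n\}\subset\mathbb R[z]/(q^2).$$
For $\phi\ne0$ the polynomial $q\phi'-q'\phi$ is nonzero and has degree below $2n$. So $M_q$ has dimension $n$, and $M_q$ and its annihilator depend continuously on $q$.

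For $q=\eta^n$, the space $M_q$ is $\theta\cdot\operatorname{span}(\eta^{n-1},\dots,\eta^{2n-2})$. Since $H(f)=[\eta^{2n-1}](f/\theta)$, its annihilator is the span of (3.3).

If instead $q$ has simple real roots $z_l$, every $f\in M_q$ satisfies $f'(z_l)+c_lf(z_l)=0$, where
$$c_l=-\frac{\theta'(z_l)}{\theta(z_l)}-\frac{q''(z_l)}{q'(z_l)}.$$
The annihilator then corresponds to the span of the functions $(\partial_z+c_l)E(z_l)$.

The remainder of a holomorphic function modulo $q^2$ is continuous in $q$. Apply continuously varying bases of the annihilators to (2.2), for all the families at once. It follows that the Gram determinant of (3.3) is a $C^\infty$ limit of constant multiples of the Gram determinants in (2.3), with all $|z_l|$ distinct and in $I$. ∎

As an illustration, $r=1$, $h_1=E(\kappa)$ and $C_1=1/2\kappa$ give the line soliton $2\kappa^2\operatorname{sech}^2\kappa(x-4\kappa^2t)$. It is a limit of elements of $\mathcal L_I$ for every $\kappa>0$, however far its speed is from the speeds of the lumps.

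## 4. Wave functions for large data. Absence of real singularities for generic even data

Below, $D=-i\partial_x$, a hat denotes the unitary Fourier transform in $x$, and $\langle y\rangle=(1+y^2)^{1/2}$.

**Lemma 2.** *If $u_0\in\mathbf X$, then $u\in C(\mathbb R;\mathbf X)$, with bounds on bounded time intervals that are uniform on bounded sets of data. If $u_0$ is also a Schwartz function, then every $\langle y\rangle\partial_{x,y}^\alpha u$ is bounded in $L^2(\mathbb R^2)$, locally uniformly in $t$.*

**Proof.** Local smooth solutions exist by [19]. The standard energy estimate controls all their Sobolev norms as long as $\nabla u$ is bounded, and Duhamel's formula then controls $\partial_x^{-1}u$. By (W), all the norms $\|\partial_x^ju\|_2$ and $\|\partial_x^ju_y\|_2$ are bounded, and hence so is $\|u_x\|_\infty$. Next,
$$\frac d{dt}\|u_{yy}\|_2^2=-6\int u_xu_{yy}^2-24\int u_yu_{xy}u_{yy},$$
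$$\|u_yu_{xy}\|_2\le\|u_y\|_{L^\infty_yL^2_x}\|u_{xy}\|_{L^2_yL^\infty_x}\le C\|u_{yy}\|_2^{1/2}.$$
So $\|u_{yy}\|_2$ is bounded. Therefore $\|u_y\|_\infty\le C(\|u_y\|_2+\|u_{yy}\|_2+\|u_{xxy}\|_2)$ is bounded too, which proves the first assertion.

For the second, let $\vartheta(y)$ be a bounded truncation of $\langle y\rangle$ with $|\vartheta'|\le1$. Then
$$\frac d{dt}\|\vartheta\,\partial^\alpha u\|_2^2=-12\int\vartheta\vartheta'\,\partial^\alpha u\,\partial^\alpha w-12\int\vartheta^2\,\partial^\alpha u\,\partial^\alpha(uu_x).$$
Integrate the top-order term by parts in $x$, sum over $|\alpha|\le s$, and apply Gronwall's inequality. ∎

Let $\varrho=e^{-x^2-y^2}$. Let $\mathcal B$ be the Fréchet space of data $\partial_x^2(\varrho^3\phi)$, where $\phi$ is real, even in $y$, and bounded with all its derivatives. It contains $\partial_x^2$ of every real test function that is even in $y$. Hence it is dense in the even parts of $\mathbf E^1$ and $\mathbf X$. We assume $u_0\in\mathcal B$ until the last paragraph of Section 5. By Lemma 2, $u$ is continuous in $t$ with values in $L^1_yH^1_x$.

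For $\operatorname{Im}k\ge0$, the usual wave function [7–9] is $e(k)(1+n)$, where
$$n=G_k(u+un) \tag{4.1}$$
and $G_k$ is convolution with
$$G_k(x,y)=\frac{i\operatorname{sgn}y}{2\pi}\int_{\xi y<0}e^{i\xi x-i(\xi^2+2k\xi)y}\,d\xi. \tag{4.2}$$
The operator $G_k$ maps $L^1_yL^2_x$ to bounded continuous $L^2_x$-valued functions of $y$, with norm at most one.

Put $a=|u|^{1/2}$, $b=a\operatorname{sgn}u$, and $B_k=aG_kb$ on $L^2(\mathbb R^2)$. Call $k$ *exceptional* if $1-B_k$ is not invertible. For all other $k$,
$$n=G_ku+G_kb(1-B_k)^{-1}aG_ku. \tag{4.3}$$
For $\operatorname{Im}k\le0$ we use $G_{\bar k}^*$, which is (4.2) with $\xi y>0$, and denote the solution by $n^-$. Its exceptional points are the complex conjugates of those of $n^+:=n$.

**Lemma 3.** *The operator $B_k$ is compact, norm continuous in $(k,t)$ for $\operatorname{Im}k\ge0$, and holomorphic for $\operatorname{Im}k>0$. For large $|k|$, the inverse $(1-B_k)^{-1}$ exists and is uniformly bounded. These bounds persist under small changes of $u$ in $L^1_yL^\infty_x$.*

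**Proof.** We have $\|B_k\|\le\|a\|_{L^2_yL^\infty_x}\|b\|_{L^2_yL^\infty_x}$. This gives the last assertion, and it reduces compactness and norm convergence to the case $a,b\in C_c$. Holomorphy is clear from (4.2).

Let $k=\alpha+i\sigma$. Conjugation by $e^{i\alpha x-i\alpha^2y}$ turns (4.2) into
$$\frac{i\operatorname{sgn}y}{2\pi}\int_{(\xi-\alpha)y<0}e^{i\xi x-i\xi^2y}e^{-2\sigma|\xi-\alpha||y|}\,d\xi.$$
The amplitude has total variation at most two. By van der Corput's estimates the integral is $O(|y|^{-1/2})$, and its part with $|\xi|>M\ge|x/y|$ is $O(1/(M|y|))$. Both bounds are uniform in $k$. The kernel is thus a continuous function of $k$ with values in $L^1_{\rm loc}$, which gives compactness and continuity.

Any sequence $k\to\infty$ has a subsequence along which the amplitude converges almost everywhere to $1_{\pm y>0}e^{-c|y|}$, with $0\le c\le\infty$. The conjugated $B_k$ then converge in norm to a Volterra operator in $y$, whose operator-valued kernel is bounded by $\|a(y)\|_\infty\|b(y')\|_\infty$. The Neumann series of such an operator converges. Hence no sequence $k\to\infty$ can violate the asserted bound. ∎

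Call $u_0$ *regular* if it has no real exceptional point. In that case Lemma 3 and the analytic Fredholm theorem show that there are finitely many exceptional points, all of them poles. The next lemma is an analogue of the genericity theorem of Beals and Coifman [20], with perturbations restricted to even data.

**Lemma 4.** *Regular data are dense in $\mathcal B$.*

**Proof.** Here $t=0$, and $u$ denotes a datum. For real $k$, the operator $\mathcal G_k=e(k)G_ke(k)^{-1}$ has convolution kernel
$$G_0(x,y)+\frac i{2\pi}\int_0^ke^{i\xi x-i\xi^2y}d\xi.$$
So $\varrho\,\mathcal G_k\,u\varrho^{-1}$ extends to an entire family of compact operators, linear in $u$. A real $k$ is exceptional exactly when this operator has eigenvalue one.

Each datum therefore has finitely many real exceptional points. Apply finite-dimensional reduction and Weierstrass preparation at these points. For all nearby data, the real exceptional points are then the real roots of a monic polynomial whose coefficients are analytic in $u$.

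Suppose that some open set contains no regular datum. Shrink it so that the number of distinct roots is constant; the roots are then smooth functions of $u$. Finitely many closed sets, on each of which one root is real, cover this open set. So one root $k(u)$ is real on an open subset. Shrink again so that the dimension of the corresponding kernel is constant. We obtain nonzero solutions
$$\varphi=\mathcal G_k(u\varphi),\qquad\chi=\mathcal G_k^*(u\chi),$$
with $\varphi$ depending smoothly on $u$. Differentiate the first equation in a direction $v\in\mathcal B$ and pair with $u\chi$. This gives
$$\iint v\,\bar\chi\varphi=-\dot k\iint u\bar\chi\,(\partial_k\mathcal G_k)(u\varphi),\qquad\dot k\in\mathbb R. \tag{4.4}$$

Fix $u$, with $k(u)\neq0$ unless $k(u)\equiv0$. Choose the phase of $\chi$ so that the integral on the right of (4.4) is real. Set
$$S(x,y)=(\bar\chi\varphi)(x,y)+(\bar\chi\varphi)(x,-y).$$
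By (4.4), $\partial_x^2\operatorname{Im}S=0$. Since $S$ is integrable in $x$, it is real. If $k(u)\equiv0$, the same argument gives $S=0$.

By the Gaussian decay of $u$, as $y\to\pm\infty$ we have, in $L^2(dl)$,
$$\hat\varphi=\pm e^{-il^2y}1_{\pm(k-l)>0}P(l)+O(e^{-y^2}),\qquad\hat\chi=\pm e^{-il^2y}1_{\pm(l-k)>0}Q(l)+O(e^{-y^2}).$$
Here $P(l)=i\int e^{il^2y}\widehat{u\varphi}(l,y)\,dy$, and $Q$ is defined in the same way from $\chi$. Both are entire. Neither vanishes identically, because the $L^2_x$ norms of $\varphi$ and $\chi$ do not depend on $y$.

For $\xi>0$ and $y\to+\infty$, the integrals $\int e^{-i\xi x}S\,dx$ and $\int e^{i\xi x}S\,dx$ are therefore equal, up to $O(e^{-y^2})$, to
$$S_1=\int_{k-\xi}^k\overline{Q(l)}P(l+\xi)e^{i\xi(2l+\xi)y}dl,\qquad S_2=\int_k^{k+\xi}\overline{Q(l)}P(l-\xi)e^{i\xi(2l-\xi)y}dl.$$
As functions of $y$, both have spectrum in $[2k\xi-\xi^2,2k\xi+\xi^2]$. A nonzero band-limited $L^2$ function $f$ satisfies $\int\langle y\rangle^{-2}\ln|f|\,dy>-\infty$, so it cannot be $O(e^{-y^2})$ as $y\to+\infty$.

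If $S=0$, it follows that $S_1=0$. If $k\ne0$, it follows that $S_1=\overline{S_2}$. For $\xi<2|k|$ these two functions have disjoint spectra, so again $S_1=0$. Thus $\overline{Q(l)}P(l+\xi)$ vanishes on an interval, which is a contradiction. ∎

## 5. Finite-energy solutions with integrable boundary as limits of Gram solutions

Let $u_0\in\mathcal B$ be regular. We derive a linear system of Marchenko type for its wave function and then truncate the kernel. Triangular operator factorization for $L_1$ goes back to Zhou [9].

### 5.1. Transformation operators

Let $U(y,t)$ be the unitary propagator on $L^2(\mathbb R)$ of the compatible equations $L_1\psi=L_2\psi=0$, with $U(0,0)=1$. Let $U_0=e^{-iyD^2+4itD^3}$. Since $u\in L^1_yL^\infty_x$, the limits $W_\pm=\lim_{y\to\pm\infty}U_0^{-1}U$ exist in norm and are unitary. They do not depend on $t$, because
$$|\partial_t\langle g,U_0^{-1}Uf\rangle|\le C\|f\|_2\|g\|_{H^1}\sup_x(|u|+|u_x|+|w|),$$
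and the right side tends to zero as $|y|\to\infty$, locally uniformly in $t$.

By (4.2) and Duhamel's formula, a real $k$ is exceptional exactly when some $f\ne0$ has $\widehat{W_-f}$ supported in $[k,\infty)$ and $\widehat{W_+f}$ supported in $(-\infty,k]$. Hence there are no real exceptional points at any time.

Plancherel's theorem in $\alpha$ gives, for all $y$ and all $\sigma\ge0$,
$$\int\|(G_{\alpha+i\sigma}u)(\cdot,y)\|_2^2\,d\alpha\le\pi\big\||D|^{-1/2}u\big\|_{L^2(\mathbb R^2)}^2. \tag{5.1}$$
Define
$$T^\pm(y,t)f=f+(2\pi)^{-1/2}\int_{\mathbb R}e^{ikx}n^\pm(k;x,y,t)\hat f(k)\,dk.$$
By (4.3) and (5.1), the operators $T^\pm-1$ are Hilbert–Schmidt, uniformly in $y$. Since $T^\pm U_0f$ solves $L_1\psi=0$, the operators $Z^\pm(t)=U^{-1}T^\pm U_0$ do not depend on $y$.

Let $y\to-\infty$ in $U_0^{-1}T^\pm U_0$ and use (4.1), (4.2). We find that $W_-Z^\pm-1$ is Hilbert–Schmidt, with Fourier kernel supported in $\pm(l-k)\ge0$. Here $k$ is the input frequency and $l$ is the output frequency. For $W_+Z^\pm-1$ the inequalities are reversed.

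Compute $Z^-(t')^*Z^+(t)-1$ once through $W_-$ and once through $W_+$. Its square integrable kernel is supported both in $l\ge k$ and in $l\le k$, so it vanishes. The operators $Z^\pm$ are Fredholm of index zero, hence invertible and independent of $t$. Therefore
$$T^\pm(y,t)=U\,T^\pm(0,0)\,U_0^{-1},\qquad(T^-)^*=(T^+)^{-1}. \tag{5.2}$$
In particular, $e(k)(1+n^\pm)$ solves $L_2\psi=0$ for real $k$.

### 5.2. The poles do not move

Choose a finite Blaschke product
$$\beta(k)=\prod_{j=1}^d\frac{k-k_j}{k-\bar k_j},\qquad\operatorname{Im}k_j>0,$$
with zeros symmetric under $k\mapsto-\bar k$, such that $\beta n^+$ and $n^-/\beta$ have no poles at $t=0$. We show that they have no poles at any time. We treat $n=n^+$; the other case is identical.

By Lemma 3, the exceptional points for $|t|\le R$ lie inside a circle $\mathcal C$ in the open upper half-plane. By analytic continuation from the real axis, the equation $L_2\psi=0$ holds in distributions for $k\in\mathcal C$. It reads $n_t=-\mathcal M(1+n)$, where $\mathcal M$ is a differential operator in $x$ of order three, with bounded coefficients that are polynomial in $k$.

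Put $\mathcal X=L^2(\mathbb R^2,\langle y\rangle^{-2}dx\,dy)$. Let $\Pi$ be the projection onto the negative Laurent modes in $L^2(\mathcal C;\mathcal X)$, and set $v=\Pi(\beta n)$. Since $\Pi$ annihilates functions that are holomorphic inside $\mathcal C$,
$$v=\Pi G_k(uv),\qquad v_t=-\Pi\mathcal Mv.$$
By (4.2), $\partial_xG_k$ has norm at most $1/(2\operatorname{Im}k)$ on $L^2(\mathbb R^2)$. By Lemma 2, multiplication by any $\partial_x^ju$ maps $\mathcal X$ boundedly into $L^2(\mathbb R^2)$.

The first equation therefore gives $\|\partial_x^jv\|\le C_j\|v\|$ by induction on $j$. The second then gives $\|v_t\|\le C\|v\|$. Since $v(0)=0$, we have $v\equiv0$. So $\beta n$ is holomorphic, and by Cauchy's formula $\beta e(k)(1+n)$ solves both linear problems throughout the upper half-plane.

### 5.3. Discrete data

Put $T=T^+\beta(D)$. By (4.3) and (5.1), $\beta n$ belongs to the $L^2_x$-valued Hardy space $H^2$ for each $(y,t)$. The Paley–Wiener theorem gives
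$$\beta(k)(1+n(k;p))=1+\int_0^\infty K_p(z)e^{ikz}dz,\qquad Tf(x)=f(x)+\int_0^\infty K_p(z)f(x+z)\,dz, \tag{5.3}$$
with $K_p\in L^2(\mathbb R_+)$ for almost every $x$. Thus $T$ is *triangular*: the restriction of $Tf$ to any ray $(x,\infty)$ depends only on the restriction of $f$ to that ray. The same argument applied to $n^-/\beta$, followed by taking adjoints, shows that $\beta(D)(T^-)^*=\beta(D)^2T^{-1}$ is triangular.

Let $T_x$ be the operator induced by $T$ on $L^2(x,\infty)$. It is onto, since $T$ is invertible. It is a compact perturbation of the operator induced by $\beta(D)$, which has index $d$. Hence $\dim\ker T_x=d$.

Since $\beta(D)^2T^{-1}$ is triangular, this kernel lies in the kernel of $\beta(D)^2$ on the ray. The latter consists of the restrictions of the $2d$-dimensional space
$$\mathcal Q=\operatorname{span}\{\partial_k^ie(k_j):\ i<\operatorname{ord}_{k_j}\beta^2\}\subset\mathcal H_+.$$
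As subspaces of $\mathcal Q$, the kernels are nested in $x$ and have equal dimension. They therefore equal a single space $V(y,t)$.

This space is constant. For a basis $q_j$ of $\mathcal Q$, the functions $Tq_j$ solve both linear problems, by (5.3) and Section 5.2. Their pairings with test functions of $x$ are thus $C^1$ in $(y,t)$, so $V$ is a $C^1$ vector bundle. If $\sum c_j(y,t)Tq_j=0$, then applying $L_1$ and $L_2$ gives the same relation with coefficients $\partial_yc_j$ and $\partial_tc_j$. Hence $V$ does not depend on $(y,t)$.

The evenness of $u$ and (4.2) give $n(-\bar k;x,-y,t)=\overline{n(k;x,y,t)}$. So $T(0,0)$ is a real operator, and $V$ has a symmetric basis $g_1,\dots,g_d$.

### 5.4. The linear system

Define $1+F=(T^*T)^{-1}$ at $y=t=0$. Then $F$ is a real self-adjoint Hilbert–Schmidt operator, and $1+F\ge c>0$. By (5.2), $(T^*T)^{-1}=1+U_0FU_0^{-1}$ for all $(y,t)$. Put
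$$F_p=e^{ixD}U_0FU_0^{-1}e^{-ixD}.$$
Let $\mathcal F$ be the Fréchet space of operators whose Fourier kernels have finite norms $\|(l-k)^i(l^2-k^2)^j\hat F\|_{L^2}$ for all $i,j\ge0$. Equivalently, $F_{(x,y,0)}$ is smooth in $(x,y)$ in the Hilbert–Schmidt norm.

Our operator $F$ belongs to $\mathcal F$. Indeed, at $t=0$ the operator $n\mapsto n-G_k(u_0n)$ has the inverse $1+G_kb(1-B_k)^{-1}a$ on $\mathcal X$, bounded uniformly in real $k$. By (5.1) and a Neumann series, the solution $n\in L^2(dk;\mathcal X)$ depends analytically on the potential near $u_0$ in the norm
$$\|\langle y\rangle u\|_{L^2_y(L^2_x\cap L^\infty_x)}+\big\||D|^{-1/2}u\big\|_2.$$
By (4.1), so does its trace $n|_{y=0}\in L^2(dk\,dx)$. Translations of $u_0$ are smooth in this norm, and $F_{(x,y,0)}$ is the operator built from $u_0(\cdot+x,\cdot+y)$ with the same $\beta$. This proves the assertion.

For any $F\in\mathcal F$, the function $s\mapsto F_p(s,s+\cdot)$ lies in $H^\infty(\mathbb R;L^2)$. The row $F_p(0,\cdot)\in L^2$ is therefore well defined. Both $F_p$ and this row are smooth in $(x,y)$, with derivatives that are jointly continuous in $p$ and $F\in\mathcal F$.

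If $f$ is supported in $(-\infty,x_0)$, then $T^{-1}f$ restricted to $(x_0,\infty)$ lies in $\ker T_{x_0}=V$. So for almost every $x$, the column $T^{-1}(\cdot,x)$ agrees on $(x,\infty)$ with an element of $V$. Take the part above the diagonal in the identity $T(T^*T)^{-1}=(T^{-1})^*$, and add the conditions $Tg_j=0$. With $g_{j,p}(z)=g_j(x+z,y,t)$, we obtain
$$\begin{aligned}
&K_p(z)+F_p(0,z)+\int_0^\infty K_p(s)F_p(s,z)\,ds+\sum_{j=1}^dc_j(p)\overline{g_{j,p}(z)}=0,\qquad z>0,\\
&g_j(p)+\int_0^\infty K_p(z)g_{j,p}(z)\,dz=0,\qquad j=1,\dots,d.
\end{aligned} \tag{5.4}$$

This is a Fredholm system of index zero for $(K_p,c)\in L^2(\mathbb R_+)\oplus\mathbb C^d$. In the homogeneous system, multiply the first equation by $\overline{K_p}$, integrate, and use the second. Positivity of $1+F_p$ gives $K_p=0$, and then $c=0$. So (5.4) is uniquely solvable for every $p$ and every self-adjoint $F\in\mathcal F$ with $1+F>0$. Its solution and all its $(x,y)$-derivatives are jointly continuous in $(p,F)$.

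### 5.5. Truncation and end of the proof

Cut off $\hat F$, approximate it by finite sums of products of test functions, and symmetrize. This gives real self-adjoint operators $F^{(m)}\to F$ in $\mathcal F$, with $1+F^{(m)}>0$. Each has the form
$$F^{(m)}(x,x')=\sum_j\varepsilon_jf_j(x,0,0)f_j(x',0,0),\qquad\varepsilon_j>-1,\quad\varepsilon_j\ne0,$$
where the $f_j$ are finitely many orthonormal symmetric wave packets.

Let $h=(f_1,f_2,\dots,g_1,\dots,g_d)$ be a row, and put
$$\Omega=\operatorname{diag}(\varepsilon_1^{-1},\varepsilon_2^{-1},\dots,0,\dots,0)+\int_x^\infty h^*h\,dx'.$$
Substitution shows that (5.4), with $F^{(m)}$ in place of $F$, has the solution
$$K^{(m)}_p(z)=-h(p)\,\Omega(p)^{-1}h(x+z,y,t)^*.$$
This is the binary Darboux transformation [21]. That is, with $M_m=1+\int_0^\infty K^{(m)}_pe^{ikz}dz$, the function $e(k)M_m$ solves $L_1\psi=0$ with potential
$$u^{(m)}=2\partial_x^2\ln\det\Omega.$$

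Proposition 1 applies to $u^{(m)}$. Place the indices with $\varepsilon_j<0$ in $J_-$ and all the others in $J_+$. By orthonormality, the block $\Omega_-$ has the form (3.1) with $C_j=-1-\varepsilon_j^{-1}>0$. The block $\Omega_+$ is positive because the $g_j$ are linearly independent on every ray. Hence $u^{(m)}$ lies in the closure of $\mathcal L_I$.

Fix a compact set of points $p$, and take $k=i\sigma$ with $\sigma$ large. By (5.3), the function $M=\beta(1+n)$ satisfies $|M-1|\le\|K_p\|/\sqrt{2\sigma}<1/2$ on that set. By Section 5.4, $M_m\to M$ there, uniformly with all $(x,y)$-derivatives. In the same sense,
$$u^{(m)}=-\frac{(i\partial_y+\partial_x^2+2ik\partial_x)M_m}{M_m}\longrightarrow-\frac{(i\partial_y+\partial_x^2+2ik\partial_x)M}{M}=u.$$
This proves the theorem for regular data.

Finally, let $u_0$ be any even element of $\mathbf E^1$. By Lemma 4 it is a limit of regular data, and by (W) the corresponding solutions converge in $C([-R,R];\mathbf E^1)$ for each $R$. A diagonal choice gives (2.4). If $u_0\in\mathbf X$, choose the regular data to converge in $\mathbf X$. By Lemma 2 and interpolation, the solutions then converge in $C([-R,R];H^s)$ for every $s$, and a diagonal choice gives the second assertion. ∎

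## 6. Conclusions

The closure of the family (2.1) contains every finite-energy solution of KP-1 on the half-plane with the condition (1.3). The analogy with standing waves proposed in [16] thus extends to completeness, even when all the lump speeds are nearly equal.

The theorem also shows that multi-lumps can take any shape on a bounded set. A smooth function that is even in $y$ agrees, on any given compact set, with $\partial_x^2$ of an even test function. Hence every continuous real function on a compact subset of the closed half-plane is a uniform limit of the profiles (2.1) at $t=0$.

Convergence on compact sets cannot in general be replaced by global convergence in $L^2$. A multi-lump separates into single lumps as $t\to\infty$ [1], and the squared $L^2$ norm of a single lump is proportional to $\mu$. When $\inf I>0$, the norms of the multi-lumps in $\mathcal L_I$ are therefore bounded away from zero, so small solutions cannot be approximated globally. The proof gives no bound on the number of lumps needed for a prescribed accuracy.
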